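# Fault-Tolerant Implementation of the Deutsch–Jozsa Algorithm at Any Size, without Post-Selection or Reset

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $n$-bit Deutsch–Jozsa algorithm, with any oracle, can be made to answer correctly despite any $t$ faults, using $n+O(t\log(2+n/t))$ qubits. The circuit is unitary until the final readout: no qubit is measured, reset or replaced, and no run is discarded. The same holds for every Clifford+$T$ circuit, with a number of qubits independent of its length. The number of extra qubits is within a constant factor of what is needed merely to store the data. The gate overhead is polynomial for fixed $t$, and a wider variant is polynomial in $t$ as well.

## I. Introduction

Large quantum algorithms need fault tolerance, and the standard routes to it keep removing errors from the machine by measuring, resetting or replacing ancillae. Very small computations can do without this. Singh and Prakash [1] ran the one-bit Deutsch–Jozsa algorithm in the $[[4,2,2]]$ code, using a unitary circuit and one final round of measurement. Their circuit detects a single fault, and relies on the four one-bit oracles being Clifford gates. They asked whether such methods extend to larger instances. One can ask for more. Can a circuit of this kind handle every oracle on $n$ bits, and *correct* any prescribed number of faults? How many qubits does it need?

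Here we answer the first question positively, and the second up to a constant factor in the overhead. Any Clifford+$T$ circuit on $k$ qubits can be protected against $t$ faults with $k+O(t\log(2+k/t))$ qubits, however long it is. We never remove an error. Instead, we build a universal gate set that leaves existing errors in place and adds at most one data error per fault. These gates work in any stabilizer code, at its full distance, with $O(t)$ additional qubits.

In the Deutsch–Jozsa problem [2], Alice holds a function $f:\{0,1\}^n\to\{0,1\}$ that is constant or balanced, and supplies the oracle $U_f|x,b\rangle=|x,b\oplus f(x)\rangle$. Bob applies it once to $|+\rangle^{\otimes n}|-\rangle$ and measures the first $n$ qubits in the $X$ basis. He obtains all zeros exactly when $f$ is constant. As a game, the protocol of [1] lets Bob turn a loss into a draw by abstaining. In ours he always answers, and wins whenever there are at most $t$ faults.

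Recent work has treated larger algorithms, with error detection and post-selection [3] or with active error correction [4]. Universal gates are known with few ancillae, or on general stabilizer codes, using measurements during the computation [5–7]. Measurement-free schemes [8, 9] need resets or fresh qubits. If those are all supplied at the start, the width grows with the length of the computation. Constant-overhead and adversarial-noise schemes [10] also consume fresh qubits, and recent universal sets of shallow unitary gates are interleaved with recovery [11]. Closest to our circuit model, Anshu *et al.* [12] use no fresh qubits to simulate constant-depth circuits with fan-out, on polynomially many qubits. We know of no earlier scheme, of any fixed width, that corrects $t$ faults in a universal computation of unlimited length without measurement or reset.

Our $t$ counts faults over the whole run, as in [1]. Many of the works above tolerate a constant noise *rate*, which is a different requirement. Without fresh qubits, depolarizing noise at a constant rate limits useful circuits to logarithmic depth [13].

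Several of our ingredients are borrowed. Gates that commute with correctable errors are known as error-transparent [14]. We use computation with dirty registers [15, 16], Shor's cat states [17], and the splitting of a bit into shares, as in private circuits and biased-noise gadgets [18]. The new parts are a cat-state circuit whose ancillae never need cleaning, a gate that can be repeated indefinitely without spreading errors, and an encoder for CSS codes that needs no verification.

## II. Methods

### A. General strategy

Qubits start in $|0\rangle$ and are measured only at the end. The gates are $H$, $T$ and two-qubit controlled Paulis, applied one at a time with arbitrary connectivity. A *fault* is an arbitrary operation on the qubits of one preparation, gate, idle step or measurement, together with an environment. Classical processing of the final outcomes is perfect.

Our lemmas assert that the state stays in certain linear subspaces. By linearity it suffices to consider Pauli faults, and we suppress the environment. A fault on a qubit that a subcircuit does not touch commutes with that subcircuit and is counted separately.

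We keep the rules of [1]. Alice's circuit must implement $U_f$ on every encoded input, Bob's circuits do not depend on $f$, and the two are never simplified together.

Let $\omega=e^{i\pi/4}$. For a Hermitian Pauli operator $P$, write $[P]=(I-P)/2$ for its eigenvalue bit, and put $R(P)=\omega^{[P]}$. It suffices to implement these gates, since

$$T=R(Z),\qquad H\propto R(Z)^2R(X)^2R(Z)^2,\qquad \mathrm{CZ}=R(Z_1)^2R(Z_2)^2R(Z_1Z_2)^6 .$$

For a bit string $w$, let $\mathrm{maj}(w)$ be its majority, with ties decided by the first bit. Let $\mu(w)$ be the number of bits that differ from $\mathrm{maj}(w)$.

### B. Phase gates with dirty qubits

A workspace that may start in any state never needs resetting. The following consequence of [15] is proved in Appendix A.

**Lemma 1.** *Let $g(z_1,\dots,z_r)$ have a formula of depth $\delta$ in $\oplus$, $\wedge$ and constants, and let $a$ be an integer. There is a sequence of $O(4^\delta)$ gates on six qubits whose product is $\omega^{ag(z)}I$. Each gate is either a fixed Clifford+$T$ gate or a query $Z_c^{z_i}$ on one designated qubit $c$. Each $z_i$ is queried an even number of times.*

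Every Boolean function has such a formula with $\delta\le 2r$, and majority has one with $\delta=O(\log r)$.

Let $P_1,\dots,P_r$ be commuting Hermitian Paulis on other qubits. Their signs can be absorbed into $g$. Replacing each query by a controlled-$P_i$ gives the *phase gate*

$$U=\omega^{a\,g([P_1],\dots,[P_r])}.$$

This includes a Pauli $P$ controlled by any function $h$ of the other eigenvalue bits, since $P^h=(-1)^{h[P]}$. Call a product of some of the $P_i$ a *monomial*.

**Lemma 2.** *Suppose each $P_i$ acts on one qubit. Without faults, the circuit is $U\otimes I$. With $s\geq1$ faults, it is a linear combination of operators*

$$FMU\otimes J. \tag{1}$$

*Here $F$ is a Pauli of weight at most $s$ within the supports of the $P_i$, $M$ is a monomial, and $J$ acts on the workspace.*

*Proof.* Each gate is a sum of monomials tensored with workspace operators. Each fault touches at most one qubit outside the workspace. Moving these single-qubit Paulis to the end changes only signs, and leaves terms $FM'\otimes J$. Since $U^{-1}$ is a function of the $P_i$, the operator $M'U^{-1}$ is a linear combination of monomials. ∎

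### C. A cat state that needs no cleaning

When $P_i$ has high weight, a fault halfway through a controlled-$P_i$ could leave half of $P_i$ on the data. We prevent this with $4t+12$ ancillae. These form two six-qubit workspaces, *outer* and *inner*, and qubits $b_1,\dots,b_{4t}$. Let $b_0$ be the query qubit of the outer workspace, and call $b_0,\dots,b_{4t}$ the *bus*.

The encoder $\mathcal E$ performs the steps

$$b_j\leftarrow b_j\oplus \mathrm{maj}(b_0,\dots,b_{j-1}),\qquad j=1,\dots,4t,$$

each by Lemma 2 with the inner workspace. At any stage, define the *load* of a bus basis state as $\mu$ of the word that the remaining steps would produce. The load has four properties.

1. Fault-free steps, forward or backward, preserve it.
2. Flipping one bus bit changes it by at most one.
3. Before encoding, it does not depend on $b_0$, and it is zero if the other bits are zero.
4. The majority of the encoded word is $b_0\oplus\sigma$, where $\sigma$ depends only on the initial $b_1,\dots,b_{4t}$.

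Property 1 holds by definition. For the next two, let $\Delta$ be the absolute difference between the numbers of zeros and ones in the encoded prefix. Initially $\Delta=1$. If the next bit has value $e$ before its step, then

$$\Delta\mapsto|\Delta+1-2e|,$$

including when $\Delta=0$. The load is $(4t+1-\Delta_{\rm final})/2$, which gives property 3. A flip changes $\Delta$ by at most two, and later updates do not enlarge the difference, which gives property 2. Finally, by the tie rule, complementing $b_0$ complements the whole encoded word. This gives property 4.

Let $\mathcal A_s$ be the span of the ancilla basis states, before encoding, with load at most $2s$.

**Lemma 3.** *Any phase gate $U$ has a circuit, using these ancillae, that equals $U\otimes I$ without faults. If the ancillae start in $\mathcal A_{s_0}$ and $s\ge1$ faults occur, with $s_0+s\le t$, it acts as a linear combination of operators (1) in which $J$ maps $\mathcal A_{s_0}$ into $\mathcal A_{s_0+s}$. Its size is $4^\delta\,\mathrm{poly}(t)$ times the largest weight of a $P_i$.*

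*Proof.* Run Lemma 1 on the outer workspace, replacing each query to $P$ by three stages:

- Apply $\mathcal E$.
- For each qubit in the support of $P$, apply the corresponding factor of $P$, controlled by the majority of the bus. Use Lemma 2 with the inner workspace.
- Apply $\mathcal E^{-1}$.

Without faults, property 4 shows that this is controlled-$P$ times $P^\sigma$. The value $\sigma$ is the same in all queries. Each $P_i$ is queried an even number of times, so the extra factors cancel.

With faults, expand in basis states of the bus. By Lemma 2, a step of $\mathcal E^{\pm1}$ containing $s'\ge1$ faults acts as the ideal step followed by at most $s'+1\le2s'$ bit flips, up to signs. Any other fault flips at most one bus bit. Gates on the outer workspace preserve the load by property 3. The load is therefore at most twice the number of faults so far, counting $s_0$.

In the middle stage, the same count keeps the bus within distance $2t$ of one constant word $v\cdots v$ of length $4t+1$. Its majority is thus $v$ throughout that stage. Outside the ancillae, a faulty step of this stage damages only its own target qubit. Hence a query acts as a linear combination of operators $FP^v\otimes J$, with at most one qubit in the support of $F$ per fault. Multiply these expressions and finish as in Lemma 2. ∎

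### D. The codes

We use two code blocks. The *data block* is an $[[N,k]]$ stabilizer code correcting $\tau\ge t$ errors. The *helper block* is a CSS code correcting $4t$ errors and encoding

$$m=6t+1$$

logical qubits. By Appendix B, it can have length $O(t)$. Bars denote encoded states and physical representatives of logical Paulis. An error is *correctable* if it is within these radii on both blocks.

For a correctable Pauli error $E$, the syndrome determines whether $E$ anticommutes with a given $\overline Q$. Adding this bit to $[\overline Q]$ gives the *decoded bit* of $Q$. It is a Boolean function of $[\overline Q]$ and the eigenvalue bits of the stabilizer generators. On $E|\overline\Psi\rangle$, it acts as $[Q]$ acts on $\Psi$.

Given commuting logical Paulis $Q_1,\dots,Q_l$, we can therefore apply a phase gate in their decoded bits. We use Lemma 3, taking the $P_i$ to be the $\overline Q_i$ and the stabilizer generators. The syndrome is never stored. Stabilizers act on $E|\overline\Psi\rangle$ as signs, so (1) gives the following.

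**Lemma 4.** *Let $V$ be a logical phase gate in $Q_1,\dots,Q_l$, and let $E$ be a correctable Pauli error. Without faults, this circuit maps $E|\overline\Psi\rangle$ to $E|\overline{V\Psi}\rangle$. With $s$ faults, under the hypotheses of Lemma 3, the result is a linear combination of states $FE|\overline{MV\Psi}\rangle$ tensored with states in $\mathcal A_{s_0+s}$. Here $F$ has weight at most $s$, and $M$ is a product of some of the $Q_i$.*

A fault can still cause a logical error $M$. The helper block will record this error so that it can be undone.

### E. A universal gate

Fix a logical Pauli $P$ on the data. Let $X_1,\dots,X_m$ be logical operators of the helper, and let $y\in\{0,1\}^m$ label its logical basis states. Define commuting *shares*

$$Q_0=P\,X_1\cdots X_m,\qquad Q_i=X_i\quad(1\le i\le m).$$

Their product is $P$. For every integer $\nu\ge0$, expanding $(1-2)^\nu$ shows that

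$$(\nu\bmod 2)\equiv\nu-2\binom\nu2+4\binom\nu3\pmod 8 .$$

Taking $\nu=\sum_i[Q_i]$ gives

$$R(P)=\prod_i\omega^{[Q_i]}\prod_{i<j}\omega^{-2[Q_i][Q_j]}\prod_{i<j<l}\omega^{4[Q_i][Q_j][Q_l]}. \tag{2}$$

The gadget for $R(P)$ has three stages.

1. For each qubit $j$ in the support of $\overline P$, apply its factor $\overline P_j$, controlled by the majority of the decoded helper bits $y$. Each qubit gets a separate use of Lemma 3.
2. Apply the factors of (2), each by a separate use of Lemma 4 involving at most three shares.
3. Repeat stage 1.

Let $\psi$ be a logical data state, possibly entangled with a reference. Define $\mathcal G_s(\psi)$ as the span of the vectors

$$E|\overline\psi\rangle\otimes E'|\overline y\rangle\otimes|\alpha\rangle, \tag{3}$$

where $E,E'$ are Paulis and

$$\mathrm{wt}\,E\le\tau-t+s,\qquad \mathrm{wt}\,E'\le3t+s,\qquad \mu(y)\le3s,\qquad \alpha\in\mathcal A_s .$$

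**Lemma 5.** *If $s_0+s\le t$, the gadget with $s$ faults maps $\mathcal G_{s_0}(\psi)$ into $\mathcal G_{s_0+s}(R(P)\psi)$.*

*Proof.* Start from a vector (3), and put $v=\mathrm{maj}(y)$.

A step of stage 1 involves the helper's logical $Z$ operators, its stabilizers, and the single-qubit operator $\overline P_j$. On our vector, every monomial acts as $\pm I$ or $\pm\overline P_j$. The step touches no data qubit except $j$. Each fault therefore adds at most one physical error to each block, and leaves $y$ unchanged. Up to a sign in each term, the logical state becomes $P^v\psi\otimes|y\rangle$.

Suppose stage 2 contains $s_2$ faults. By Lemma 4, each adds at most one physical error, so all errors remain correctable. Each faulty factor also contributes a product of at most three shares, and these products commute with all the factors of (2). In every term, the total logical error is thus $Q_0^\beta X^u$, where $\beta\in\{0,1\}$ and $|u|\le3s_2$. The logical state is

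$$P^{v\oplus\beta}R(P)\psi\otimes|y'\rangle,\qquad y'=y\oplus u\oplus(\beta,\dots,\beta).$$

Since $\mu(y)+|u|\le3t<m/2$, we have

$$\mathrm{maj}(y')=v\oplus\beta,\qquad \mu(y')\le\mu(y)+|u|.$$

Stage 3 is analyzed like stage 1. It applies $P^{v\oplus\beta}$, leaving $R(P)\psi\otimes|y'\rangle$. The bounds on the physical errors follow from the counts above, and the bound on the ancillae follows from Lemma 3. ∎

The helper need not return to its initial value. If an earlier fault has reversed its majority, stages 1 and 3 both apply $P$, and the two applications cancel. This is why no reset is needed.

### F. State preparation

**Lemma 6.** *The state $|\overline{0\cdots0}\rangle$ of a CSS code can be prepared from $|0\cdots0\rangle$ with the ancillae of Lemma 3. If they start in $\mathcal A_{s_0}$ and $s\le t-s_0$ faults occur, the output is a linear combination of terms with Pauli errors of weight at most $4s$ and ancillae in $\mathcal A_{s_0+s}$.*

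*Proof.* Let $C$ be the binary code whose parity checks are the $\rho$ independent $X$-type stabilizer generators. The target is $H^{\otimes N}|C\rangle$, where $|C\rangle$ is the uniform superposition over $C$.

Order the coordinates so that codewords are $(u,p_1,\dots,p_\rho)$, with $p_j=h_j\cdot u$. Let $C_j$ be the code formed by $(u,p_1,\dots,p_j)$. Hadamards on the $u$ qubits prepare $|C_0\rangle$.

For each coset of $C_{j-1}$, fix a minimum-weight word $\lambda$, and write $\lambda_u$ for its $u$ part. Step $j$ is

$$p_j\leftarrow p_j\oplus h_j\cdot(u\oplus\lambda_u),$$

where $\lambda$ belongs to the coset containing $(u,p_1,\dots,p_{j-1})$. This is a phase gate in the commuting Paulis

$$Z^{h_i}Z_{p_i}\ \ (i<j),\qquad Z^{h_j},\qquad X_{p_j},$$

and we implement it by Lemma 3.

We claim that after step $j$ and $s$ faults, the block is spanned by states $X^eZ^\phi|C_j\rangle|0\cdots0\rangle$ with $|e|,|\phi|\le2s$. This holds for $j=0$.

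Consider such a state before step $j$, and split $e=(e',e'')$ after the coordinates of $C_{j-1}$. We may take $\phi$ to be supported on those coordinates, since $Z$ acts as a sign on the rest. All words in the superposition have the same $\lambda$, with $|\lambda|\le|e'|$. Because $\lambda\oplus e'\in C_{j-1}$, reindexing the sum replaces $e'$ by $\lambda$ at the cost of a sign. The ideal step then gives

$$\pm X^{(\lambda,e'')}Z^\phi|C_j\rangle|0\cdots0\rangle,$$

so neither weight increases.

If the step contains $s'\ge1$ faults, (1) adds a Pauli of weight at most $s'$ and a monomial. The operators $Z^{h_i}Z_{p_i}$ stabilize $|C_j\rangle$, and $Z^{h_j}$ acts on it as $Z_{p_j}$. The monomial is therefore equivalent to an error on $p_j$ alone. Each weight increases by at most $s'+1\le2s'$, proving the claim. A final layer of Hadamards completes the preparation. ∎

### G. Readout and statistical distance

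For a CSS data block, we measure every data qubit in the $Z$ basis and decode classically. Suppose the state, including any measurement faults, is

$$\sum_E E|\overline\psi\rangle|\eta_E\rangle,\qquad \mathrm{wt}\,E\le\tau,$$

where $\eta_E$ describes all other systems. With $\psi=\sum_x\psi_x|x\rangle$, the decoded outcome $x$ has probability

$$|\psi_x|^2\,\Big\|\sum_EE|\overline x\rangle|\eta_E\rangle\Big\|^2 .$$

By the Knill–Laflamme conditions [19], the norm is independent of $x$, so it equals one. The statistical distance from the ideal distribution, the performance measure used in [1], is then zero.

## III. Results

We first state the result for data that are already encoded.

**Theorem 1.** *Take any $[[N,k,2t+1]]$ stabilizer code. Every logical Clifford+$T$ circuit, of any length, has a unitary implementation on the $N$ code qubits and $O(t)$ further qubits initially in $|0\rangle$. On any encoded input, $s\le t$ faults leave the ideal encoded output, up to a linear combination of errors of weight at most $s$.*

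*Proof.* Set $\tau=t$ and prepare the helper by Lemma 6. If $s_0$ faults occur during this preparation, the state lies in $\mathcal G_{s_0}(\psi)$, because $4s_0\le3t+s_0$. Apply Lemma 5 to each gate. ∎

Our main result includes preparation and readout.

**Theorem 2.** *Let $k,t\ge1$. Consider a circuit of $L$ Clifford+$T$ gates on $k$ qubits, with input $|0\cdots0\rangle$ and computational-basis readout. It has an implementation, without intermediate measurement, reset or post-selection, that reproduces its output distribution exactly under any $t$ faults. The implementation can use either*

*(a) $k+O(t\log(2+k/t))$ qubits and $(L+1)(2+k/t)^{O(t)}$ gates, or*

*(b) $O(t^2(k+t))$ qubits and $(L+k)\,\mathrm{poly}(t)$ gates.*

*Proof.* Use a CSS data code with $\tau=4t$, and prepare both blocks by Lemma 6. After $s_0$ faults the state lies in $\mathcal G_{s_0}(|0\cdots0\rangle)$. Lemma 5 and Sec. II G give the correct output distribution.

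For (a), take the codes of Appendix B. Each phase gate involves $r=O(t\log(2+k/t))$ Paulis, so Lemma 3 implements it with $2^{O(r)}\mathrm{poly}(N,t)$ gates. Preparation and each gadget use $\mathrm{poly}(N,t)$ phase gates. All these polynomial factors are at most $(2+k/t)^{O(t)}$. Part (b) uses the codes of Appendix C. ∎

**Corollary.** *For all $n,t\ge1$, the Deutsch–Jozsa algorithm can be implemented on $n+O(t\log(2+n/t))$ qubits so that Bob, with one oracle call, answers correctly for every constant or balanced $f$ under any $t$ faults.*

*Proof.* Every $U_f$ is a product of multiply controlled NOT gates. Each has an exact Clifford+$T$ circuit using one borrowed qubit [16]. Apply Theorem 2(a) with $k=n+2$. The compilation is gate by gate, so Alice compiles her oracle by herself and Bob's circuits do not depend on $f$. ∎

If the circuit has $\Lambda$ locations, each failing independently with probability $p$, Bob loses with probability at most $\binom{\Lambda}{t+1}p^{t+1}$. The comparison with [1] is as follows.

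| | Ref. [1] | This work |
|---|---|---|
| Input bits | 1 | any $n$ |
| Oracles | Clifford | all |
| Faults | one, detected | any $t$, corrected |
| Runs discarded | yes | no |
| Intermediate measurement or reset | none | none |
| Qubits | 4 | $n+O(t\log(2+n/t))$ |

The overhead in Theorem 2(a) has the optimal order for all $k$ and $t$. A scheme that protects an arbitrary logical state against $t$ faults must correct errors on any $t$ idle qubits. By Appendix B, this requires

$$N-k\ \ge\ \tfrac t2\log_2(2+k/t), \tag{4}$$

even if measurements, resets and perfect recovery are allowed. For Deutsch–Jozsa, the bound applies to schemes that protect all $n+1$ qubits on which the oracle acts. It does not apply to a scheme that protects only the answer bit.

## IV. Discussion

A unitary circuit followed by one round of measurement, the format of the experiment in [1], suffices for universal computation with any prescribed number of corrected faults. The optimal width is $k+\Theta(t\log(2+k/t))$, whatever the length of the computation. For data already encoded in a stabilizer code, computing costs only $O(t)$ more qubits than storage.

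What would this offer in the laboratory? At present, little. The constants are large, and for one-bit oracles the four-qubit circuit of [1] is far smaller. Our results are theoretical, and we have performed no experiments or simulations. The bound on Bob's loss probability is useful only when $\Lambda p$ is small compared with $t$, and we claim no threshold.

Two questions remain open. Theorem 2 gives either optimal width or a gate count polynomial in $t$, and we do not know whether both can be achieved together. Also, our preparation circuit needs a code correcting $4t$ errors, although the gates need only $t$. Removing this loss would reduce the constant in the overhead.

## Appendix A: Elementary gates

We prove Lemma 1, following the register construction of Ben-Or and Cleve [15]. The six qubits are $c$, two scratch qubits $x_2,x_3$, and a counter $q=q_0+2q_1+4q_2$. Choose one counter bit as a target $x_1$. For a formula $h$ in the $z_l$ and the other counter bits, let $A_{ij}(h)$ be the map $x_i\leftarrow x_i\oplus hx_j$.

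If $h$ is a constant or a counter bit, this is the identity, a CNOT or a Toffoli gate. All have exact Clifford+$T$ circuits. For $h=z_l$, perform twice the pair of operations

$$c\leftarrow c\oplus z_l,\qquad x_i\leftarrow x_i\oplus c\,x_j .$$

The first operation is a query conjugated by $H$, so queries occur in pairs. If $i'$ is the third register index, then

$$A_{ij}(h\oplus h')=A_{ij}(h)A_{ij}(h'),\qquad A_{ij}(hh')=\big(A_{ii'}(h)A_{i'j}(h')\big)^2 .$$

A formula of depth $\delta$ thus costs $O(4^\delta)$ gates. The operator $(X_{x_2}A_{12}(h))^2$ flips $x_1$ by $h$ and changes nothing else.

Now flip $q_2$ by $gq_1q_0$, then $q_1$ by $gq_0$, then $q_0$ by $g$. This implements $\Sigma^g$, where $\Sigma$ increments the counter modulo 8. The gate $\Omega=T_{q_0}T_{q_1}^2T_{q_2}^4$ multiplies $|q\rangle$ by $\omega^q$, so

$$\Omega\,\Sigma^g\,\Omega^{-1}\Sigma^{-g}=\omega^gI .$$

Repeating this $a\bmod8$ times proves the lemma.

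## Appendix B: Number of qubits

*Existence.* We use the usual Gilbert–Varshamov argument for CSS codes [20]. Put

$$\ell=\log_2(2+k/\tau),\qquad \rho=\lceil20\tau\ell\rceil,\qquad N=k+2\rho .$$

Choose a uniformly random pair of mutually orthogonal $\rho$-dimensional subspaces of $\mathbb F_2^N$ as the $X$ and $Z$ checks. Each subspace is uniformly distributed, so a fixed nonzero word is orthogonal to it with probability below $2^{-\rho}$. The number of words of weight at most $2\tau$ is at most

$$(eN/2\tau)^{2\tau}\le(21e\,2^\ell)^{2\tau}\le2^{14\tau\ell}\le2^{\rho-1}.$$

A union bound gives a code correcting $\tau$ errors. With $\tau=4t$, this supplies the data block, and also a helper block of length $O(t)$.

*Lower bound.* A proof of the full quantum Hamming bound for degenerate codes was recently given in [21]. We include a short proof of the weaker statement we need.

Let $\Pi$ project onto a code of dimension $2^k$ correcting $t$ errors. Put $p(z)=2^{-k}\langle z|\Pi|z\rangle$. Its support $\mathcal S$ has at least $2^k$ points. For $|e|,|e'|\le t$, the Knill–Laflamme conditions give

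$$\Pi Z^eZ^{e'}\Pi=\gamma_{ee'}\Pi,\qquad \gamma_{ee'}=\sum_zp(z)(-1)^{(e\oplus e')\cdot z}.$$

Diagonalizing $\gamma$ yields $\operatorname{rank}\gamma$ orthogonal copies of the code, so $2^{N-k}\ge\operatorname{rank}\gamma$. Since $\gamma$ is a Gram matrix, its rank is the dimension of the space of real polynomials of degree at most $t$, restricted to $\mathcal S$.

To bound this dimension (compare [22]), order the multilinear monomials by degree and then lexicographically. Keep those that are independent, on $\mathcal S$, of all earlier ones. The retained monomials form a basis for the functions on $\mathcal S$, and are closed under taking divisors. If $f_j$ of them have degree $j$, then

$$\sum_jf_j\ge2^k,\qquad \operatorname{rank}\gamma=\sum_{j\le t}f_j .$$

The Kruskal–Katona theorem [23] implies that if $f_i<\binom ki$, then $f_j\le\binom kj$ for all $j\ge i$. Consequently, $\sum_{j\le t}f_j<\sum_{j\le t}\binom kj$ would force $\sum_jf_j<2^k$. Hence

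$$2^{N-k}\ge\sum_{j\le t}\binom kj .$$

For $k\ge2t$, this gives $N-k\ge t\log_2(k/t)$, which implies (4). For $k<2t$, (4) follows from the quantum Singleton bound $N-k\ge4t$ [19].

## Appendix C: A version with polynomially many gates

Encode each of the $k+m$ logical qubits in its own $d\times d$ Shor code, with $d=8t+1$. Write $Z_{(i)}$ for the product of $Z$ over row $i$. The stabilizer generators and logical operators are

$$X_{i1}X_{ij},\qquad Z_{(1)}Z_{(i)};\qquad\qquad \overline Z=Z_{(1)},\qquad \overline X=\prod_iX_{i1}.$$

The total width is $(k+m)d^2+4t+12$.

An error of weight at most $4t$ anticommutes with fewer than half of the $Z_{(i)}$. It therefore anticommutes with $Z_{(1)}$ exactly when the majority of the $d$ bits $[Z_{(1)}Z_{(i)}]$ is one, where $i=1$ contributes zero. Likewise, its commutation with $X_{i1}$ is given by the majority over $j$ of $[X_{i1}X_{ij}]$.

Each decoded bit is thus a parity of eigenvalue bits and majorities. We need $R(P)$ only for $P$ of logical weight at most two. All phase gates in Sec. II E then have formula depth $O(\log(t+1))$ and involve Paulis of weight $\mathrm{poly}(t)$. Each gadget costs $\mathrm{poly}(t)$ gates.

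In Lemma 6, $C$ is a direct sum of repetition codes, one per row. The bit $h_j\cdot\lambda_u$ is a majority of the syndrome bits in that row, with a leading zero. Preparation therefore costs $k\,\mathrm{poly}(t)$ gates. This proves Theorem 2(b).

## References

[1] D. Singh and S. Prakash, *Fault-Tolerant Implementation of the Deutsch-Jozsa Algorithm*, arXiv:2412.04791.

[2] D. Deutsch and R. Jozsa, Proc. R. Soc. A **439**, 553 (1992); R. Cleve, A. Ekert, C. Macchiavello and M. Mosca, Proc. R. Soc. A **454**, 339 (1998).

[3] S. Wu, D. Zhong, T. A. Brun and D. A. Lidar, arXiv:2603.15610.

[4] M. A. Perlin *et al.*, arXiv:2603.04584.

[5] R. Chao and B. W. Reichardt, arXiv:1705.05365.

[6] T. J. Yoder, R. Takagi and I. L. Chuang, arXiv:1603.03948.

[7] N. J. C. Papadopoulos and R. Ayanzadeh, arXiv:2601.10964; K. Bharti, T. Haug and A. Tanggara, arXiv:2609.29890.

[8] D. Aharonov and M. Ben-Or, arXiv:quant-ph/9906129.

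[9] F. Butt *et al.*, arXiv:2410.13568; S. Veroni, A. Paler and G. Giudice, arXiv:2412.15187.

[10] D. Gottesman, arXiv:1310.2984; N. P. Breuckmann, L. Golowich and U. Vazirani, arXiv:2608.16857; *Fault-Tolerant Quantum Computation with a Constant Fraction of Adversarial Errors*, arXiv:2612.29299.

[11] A. Dua, A. Holmes, M. J. Gullans and V. V. Albert, arXiv:2610.06730; Q. Qian *et al.*, arXiv:2612.50099.

[12] A. Anshu, S. Chen, Y. Liu, Q. T. Nguyen and C. A. Pattison, arXiv:2612.27326.

[13] D. Aharonov, M. Ben-Or, R. Impagliazzo and N. Nisan, arXiv:quant-ph/9611028.

[14] O. Vy, X. Wang and K. Jacobs, New J. Phys. **15**, 053002 (2013).

[15] M. Ben-Or and R. Cleve, SIAM J. Comput. **21**, 54 (1992); H. Buhrman, R. Cleve, M. Koucký, B. Loff and F. Speelman, Proc. STOC (2014).

[16] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[17] P. W. Shor, Proc. FOCS (1996).

[18] Y. Ishai, A. Sahai and D. Wagner, Proc. CRYPTO (2003); P. Aliferis and J. Preskill, Phys. Rev. A **78**, 052331 (2008).

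[19] E. Knill and R. Laflamme, Phys. Rev. A **55**, 900 (1997); E. M. Rains, IEEE Trans. Inf. Theory **45**, 1827 (1999).

[20] A. R. Calderbank and P. W. Shor, Phys. Rev. A **54**, 1098 (1996).

[21] Y.-X. Zhang and J.-L. Chen, arXiv:2606.15558.

[22] I. Ben-Eliezer, R. Hod and S. Lovett, Comput. Complexity **21**, 63 (2012).

[23] B. Bollobás, *Combinatorics* (Cambridge University Press, 1986).
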